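\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,ytableau}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ttt}{{\bf t}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\w}[1]{\langle #1\rangle}
\ytableausetup{centertableaux, boxsize=1.2em}

\title[Schur MZVs which are polynomials in Riemann zeta values]{Schur multiple zeta values which are\\ polynomials in Riemann zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

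\begin{abstract}
Bachmann and Charlton showed, by generalized Jacobi-Trudi determinants, that all Schur multiple zeta values cut out of the checkerboard with entries $1$ and $3$ are polynomials in Riemann zeta values. Working with motivic multiple zeta values, we determine all fillings of the plane with this property. Apart from the constant fillings there are exactly five, up to translation. Neither periodicity nor constancy along diagonals is assumed. We also prove that their tessellation conditions for a value to be purely odd or purely even are necessary, and we find all checkerboard tableaux with entries $1$ and $2$ whose value is a polynomial in Riemann zeta values.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines the exact range of the theorem of Bachmann and Charlton \cite{BC} on Schur multiple zeta values which are polynomials in Riemann zeta values. It also turns their sufficient conditions on the shape into necessary and sufficient ones.

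For a skew Young diagram filled with positive integers $\kk=(k_{i,j})$, the Schur multiple zeta value of \cite{NPY} is
\[\zeta(\kk)=\sum_{(m_{i,j})}\ \prod_{i,j}m_{i,j}^{-k_{i,j}}\,,\]
where $(m_{i,j})$ runs over the semi-standard tableaux of the same shape. A single column gives a multiple zeta value. Divergent sums are regularized in \cite{BC} to polynomials in a variable $T$. If $\kk$ is constant along diagonals, then $\zeta(\kk)$ satisfies the Jacobi-Trudi formulae \cite{NPY} and, by \cite{BC}, all the ribbon determinant formulae of Hamel and Goulden \cite{HG}. More general determinants have since been found by Foley and King \cite{FK} and by Kim and Yoo \cite{KY}. Nakasuji and Takeda \cite{NT} allow non-constant diagonals by summing over permutations of the entries.

The problem which motivated \cite{BC} is the evaluation of these numbers. Bachmann and Yamasaki \cite{BY} had evaluated ribbons and thick stairs with alternating entries $1$ and $3$. By \cite[Theorem 4.3]{BC}, such a tableau of any shape gives a polynomial in $T$ and Riemann zeta values. Further families of rectangular shape were evaluated by Takeda and Yamasaki \cite{TY}. One is led to ask which fillings of the plane $\Z^2$ share this property of the $1$-$3$ checkerboard.

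For real numbers a complete answer would need transcendence results which, to our knowledge, are open even for $\zeta(3,5)$. We therefore use Brown's motivic multiple zeta values \cite{Br1}. For these all our results are unconditional. The evaluations descend to real numbers, and the converse statements do so if the period map is injective, as is conjectured.

Our main result (Theorem \ref{thm:main}) is that every tableau cut out of a filling $(k_{i,j})_{i,j\in\Z}$ gives a polynomial in $T$ and Riemann zeta values if and only if $k_{i,j}=d_{i-j}$, where $(d_n)_{n\in\Z}$ is, up to a shift, one of the sequences
\begin{equation}\label{eq:list}
\begin{aligned}
&\dots,k,k,k,k,k,\dots\quad(k\ge1), &\qquad&\dots,1,3,1,3,1,3,\dots,\\
&\dots,2,2,3,2,2,\dots, &&\dots,2,2,1,2,2,\dots,\\
&\dots,1,1,2,1,1,\dots, &&\dots,2,2,2,1,1,1,\dots.
\end{aligned}
\end{equation}
In the last four sequences both tails are constant. The corresponding fillings look like
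\[{\footnotesize\ytableaushort{322,232,223}\qquad\ytableaushort{122,212,221}\qquad\ytableaushort{211,121,112}\qquad\ytableaushort{222,122,112}}\ .\]
That these four have the property follows quickly from the determinant formulae and from known evaluations, notably Zagier's \cite{Z}. The main work is to show that there are no others. In particular, constancy along diagonals, which is a hypothesis in \cite{NPY} and \cite{BC}, is here part of the conclusion.

We then turn to individual checkerboard tableaux. By \cite[Corollary 4.5]{BC}, a $1$-$3$ tableau which is tessellated by stairs of a single type evaluates purely in even or purely in odd zeta values. We prove the converse for all connected shapes (Theorem \ref{thm:13}). For entries $1$ and $2$, three tessellated families are evaluated in \cite[Corollary 4.8]{BC}. We determine all shapes which give polynomials in Riemann zeta values (Theorem \ref{thm:12}). For example, of the two squares
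\[{\footnotesize\ytableaushort{121,212,121}\qquad\qquad\ytableaushort{212,121,212}}\]
the first one does and the second one does not.

Our tool is Goncharov's coaction, in the infinitesimal form used by Brown \cite{Br1,Br2}. Commutators of the resulting derivations kill all polynomials in Riemann zeta values, and we find enough of them to exclude every filling outside \eqref{eq:list}.

\section{Motivic Schur multiple zeta values}

Let $\HH=\bigoplus_n\HH_n$ be the algebra of motivic multiple zeta values, with the conventions of \cite{Br1}. For a word $w$ in $0$ and $1$ we write $\w{w}=I^{\mathfrak m}(0;w;1)$. An index will also stand for the corresponding element
\[(k_1,\dots,k_n)=\w{10^{k_1-1}\cdots10^{k_n-1}}\in\HH\,.\]
For $k_n\ge2$ this is $\zm(k_1,\dots,k_n)$, whose period is $\sum_{m_1<\dots<m_n}m_1^{-k_1}\cdots m_n^{-k_n}$. We often omit commas between one-digit entries, so that $(125)=(1,2,5)$. Let $\PP\subset\HH$ be the subalgebra generated by all $\zm(n)$. We call elements of $\PP[T]$ \emph{reducible}, and the other elements of $\HH[T]$ \emph{irreducible}. A \emph{form} of weight $n\ge3$ is a linear map $\HH_n\to\Q$ which vanishes on products of elements of positive weight.

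We use the following known facts.
\begin{enumerate}
\item[(M1)] The $\w w$ satisfy the shuffle product formula, and $\w0=\w1=0$. Reversing $w$ and interchanging $0$ and $1$ at the same time preserves $\w w$ (duality). Modulo products, each of these two operations alone multiplies $\w w$ by $(-1)^{|w|+1}$. The algebra $\PP$ is freely generated by $\zm(2),\zm(3),\zm(5),\zm(7),\dots$. See \cite[\S\S2.4, 3.2]{Br1}.
\item[(M2)] Every form $\varphi$ of weight $n$ defines a derivation $\partial_\varphi$ of $\HH$, given by
\begin{equation}\label{eq:der}
\partial_\varphi\w{a_1\cdots a_N}=\sum_{p=0}^{N-n}(a_{p+n+1}-a_p)\,\varphi\w{a_{p+1}\cdots a_{p+n}}\,\w{a_1\cdots a_pa_{p+n+1}\cdots a_N}
\end{equation}
with $a_0=0$ and $a_{N+1}=1$. An element of $\HH_N$ which is killed by all $\partial_\varphi$ of odd weight less than $N$ lies in $\Q\zm(N)$. See \cite[Theorems 2.4, 3.3]{Br1}.
\item[(M3)] The regularized double shuffle relations of \cite{IKZ} hold in $\HH$, see \cite{R,Fu}. Thus $\zm$ extends uniquely to all indices, with values in $\HH[T]$, so that $\zm(1)=T$ and the harmonic product formula holds. Moreover $\rho(\zm(\kk))=\sum_i\kk^{(i)}T^i/i!$, where $\kk^{(i)}$ is the index $\kk$ with $i$ final ones removed and $\rho$ is the $\HH$-linear map with $\rho(e^{Tu})=\exp\big(Tu+\sum_{n\ge2}\zm(n)(-u)^n/n\big)$.
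\end{enumerate}

For a tableau $\kk$, the series $\sum_{(m_{i,j})}\prod x_{m_{i,j}}^{k_{i,j}}$ is a quasi-symmetric function. The series of columns form a basis of the algebra of these functions and multiply by the harmonic product $*$. So $\zm$ is a homomorphism from this algebra to $\HH[T]$, and we write $\zm(\kk)$ for the image of the series of $\kk$. Its period is the regularized value of \cite[Lemma 3.1]{BC}, which describes the asymptotics of the truncated sums. These are non-decreasing and eventually positive, and hence
\begin{equation}\label{eq:nonzero}
\zm(\kk)\ne0\quad\text{for every tableau }\kk\,.
\end{equation}

The box $(i,j)$ has content $j-i$, and ``connected'' means edge-connected. The value $\zm(\kk)$ is the product of the values of the connected components. The determinant formula \cite[Theorem 2.8, Corollary 2.10]{BC} holds for arbitrary weights, in particular for $x_m^k$, and so gives the following.

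\begin{theorem}[\cite{BC}]\label{thm:det}
Let $\kk$ be a connected tableau with constant diagonals and let $R$ be a ribbon with the same contents. Suppose that the diagonal translates of $R$ cut $\kk$ into ribbons with contents $[u_i,v_i-1]$, $1\le i\le n$. Then
\[\zm(\kk)=\det\big(M(u_i,v_j)\big)_{1\le i,j\le n}\,,\]
where for $u<v$ the entry $M(u,v)$ is the value of the part of $R$ with contents $[u,v-1]$, filled like $\kk$, while $M(u,u)=1$ and $M(u,v)=0$ for $u>v$.
\end{theorem}

We will use the following observation several times.

\begin{lemma}\label{lem:sym}
For $j\ge0$ and $k_1,\dots,k_n\ge2$, the sum of $\w{0^j10^{k_1-1}\cdots10^{k_n-1}}$ over all orderings of $k_1,\dots,k_n$ is reducible.
\end{lemma}
\begin{proof}
By the shuffle product each term equals
\[(-1)^j\sum_{i_1+\dots+i_n=j}\ \prod_{l}\binom{k_l+i_l-1}{i_l}\cdot(k_1+i_1,\dots,k_n+i_n)\,.\]
The sum is therefore the image of a symmetric function. As in Hoffman's symmetric sum formula \cite{H}, this is a polynomial in power sums.
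\end{proof}

Now let $b\in\{2,3\}$. A \emph{stair} is a ribbon in which, starting from the bottom left, we go right from each $1$ to a $b$ and up from each $b$ to a $1$. Following \cite{BY}, let $A(n)$ and $B(n)$ be the values of the stairs with $2n+1$ boxes which start and end with $1$, respectively with $b$. Let $S(n)$ and $S^\star(n)$ be the values of the stairs with $2n$ boxes which start with $b$, respectively with $1$. Put
\[X_n=(\{1,b\}^n)\,,\qquad Y_n=(b,\{1,b\}^n)\,,\qquad Z_n=(\{1,b\}^n,1)\,,\]
and $X=\sum_nX_n(-t)^n$, and define $Y$ and $Z$ in the same way. Then
\begin{equation}\label{eq:gen}
\begin{aligned}
\sum A(n)t^n&=T+Z/X\,,&\qquad\sum S(n)t^n&=1/X\,,\\
\sum B(n)t^n&=Y/X\,,&\sum S^\star(n)t^n&=X^{-1}\sum\zm(\{1+b\}^n)t^n\,.
\end{aligned}
\end{equation}
These identities are consequences of the harmonic product, see \cite[Lemmas 3.2, 3.3 and the proof of Theorem 3.5]{BY}. They allow us to lift the evaluations of \cite{BY}.

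\begin{proposition}\label{prop:stairs}
Let $b=3$. Then $S(n)$ and $S^\star(n)$ are positive rational multiples of $\zm(4)^n$, and
\[A(0)=T\,,\qquad A(n)=\frac{2}{4^n}\zm(4n+1)\quad(n\ge1)\,,\qquad B(n)=\frac1{4^n}\zm(4n+3)\,.\]
\end{proposition}
\begin{proof}
We extend Brown's argument for $X_n$ in \cite{Br2}. The sequences $a_0,\dots,a_{N+1}$ of $X_n$, $Y_n$ and $Z_n$ follow the period $1100$, except for the letter $a_0$ of $Y_n$. If $\varphi$ has weight $4j+3$, then all terms in \eqref{eq:der} vanish, except the first term $\varphi(Y_j)X_{n-j}$ of $\partial_\varphi Y_n$.

If $\varphi$ has weight $4j+1$, then the terms $p$ and $p+1$ with $a_{p+1}=a_{p+2}$ cancel. Indeed, they have opposite signs, the removed words are reverses of each other, and the remaining words agree. This leaves the first term of $\partial_\varphi Y_n$, which is zero, and the last term $\varphi(Z_j)X_{n-j}$ of $\partial_\varphi Z_n$.

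By (M2), every coefficient of $X$, $Y/X$ and $Z/X$ of weight $N\ge2$ thus lies in $\Q\zm(N)$. The claim follows from \eqref{eq:gen} by comparing periods with \cite[Theorems 3.4, 3.5]{BY}.
\end{proof}

\section{Reducible sequences}

\begin{definition}
A sequence $(d_n)_{n\in\Z}$ of positive integers is \emph{reducible} if all its factors $(d_m,d_{m+1},\dots,d_n)$ are reducible.
\end{definition}
By (M3) it is equivalent to ask that all $\zm(d_m,\dots,d_n)$ lie in $\PP[T]$. The goal of this section is to show that \eqref{eq:list} is the list of all reducible sequences.

By \eqref{eq:der} every $\partial_\varphi$ maps $\PP$ to itself. A form $\psi$ of weight $n$ with $\psi(\zm(n))=0$ will be called a \emph{test form}. Both $\psi$ and $\partial_\psi$ then vanish on $\PP$, and by (M3) $\psi$ vanishes on harmonic products of indices.

For each odd $s\ge3$ fix a form $\varphi_s$ with $\varphi_s(\zm(s))=1$, and write $\partial_s=\partial_{\varphi_s}$. With $\beta(i)=(-1)^i\binom{s-1}{i}$ we have
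\begin{equation}\label{eq:phi}
\varphi_s\w{0^i10^j}=\beta(i)\,,\qquad\varphi_s\w{0^i10^j10^k}=\tfrac12\big(\beta(j)-\beta(i)-\beta(k)\big)\,.
\end{equation}
For $i=0$ the second formula is Euler's evaluation of double zeta values of odd weight, which follows from (M3). The general case follows because both sides satisfy the relations given by the shuffle product with the letter $0$.

If $\varphi,\varphi'$ are forms, then $\varphi'\partial_\varphi-\varphi\partial_{\varphi'}$ is a test form by the Leibniz rule. We put
\[\kappa_{r,s}=\varphi_s\partial_r-\varphi_r\partial_s\,,\]
and in even weight $N\ge8$ we write $\kappa=\kappa_{3,N-3}$. If $i+j+k$ is even, let $[i,j,k]$ be the vector of all $\kappa_{r,s}\w{0^i10^j10^k}$ with $r+s=i+j+k+2$. We set it to zero if an argument is negative. By (M1), if $[i,j,k]\ne0$, then both $\w{0^i10^j10^k}$ and $\w{1^i01^j01^k}$ are irreducible.

\begin{lemma}\label{lem:two}
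The symbol $[i,j,k]$ is alternating, and $[0,1,3]=0$. If $0\le i<j<k$ and $(i,j,k)$ is not of the form $(2m,2m+1,2m+3)$, then $[i,j,k]\ne0$.
\end{lemma}
\begin{proof}
We have the familiar expression for the Ihara bracket in depth two,
\begin{equation}\label{eq:ihara}
\sum\kappa_{r,s}\w{0^i10^j10^k}\,x^iy^jz^k=\sum_{\rm cyclic}(y-z)^{s-1}\big((x-z)^{r-1}-(x-y)^{r-1}\big)\,.
\end{equation}
Indeed, both sides are translation invariant, the left one by the shuffle product with $0$. They agree at $x=0$, since \eqref{eq:der} and \eqref{eq:phi} give
\[\sum\varphi_s\partial_r(a,b)\,y^{a-1}z^{b-1}=y^{r-1}z^{s-1}+(y-z)^{r-1}(y^{s-1}-z^{s-1})\,.\]
The right side of \eqref{eq:ihara} is alternating, and $\kappa_{3,3}=0$.

Its displayed summand has degree $r-2$ in $x$. If $i$ is odd, take $r=i+2$. Only this summand contributes to $x^iy^jz^k$, and it gives $\pm(r-1)\binom sj$. If $i$ is even, take $r=i+3$. For $j>i+1$ the coefficient is $\pm\binom{r-1}2\frac{s!\,(k-j)}{j!\,k!}$. For $j=i+1$ a second summand contributes, and the total is $(r-1)\binom si\big(1-\frac{k-j}2\big)$.
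\end{proof}

From \eqref{eq:ihara} we record that $\kappa(a,b)=-\kappa(b,a)$ and
\begin{equation}\label{eq:pairs}
\kappa(2,N-2)=6-N\,,\qquad\kappa(3,N-3)=\tfrac12(N-3)(N-6)\,,\qquad\kappa(4,6)=-14\,.
\end{equation}
Call a pair $(a,b)$ \emph{allowed} if $a+b$ is odd, or $a=b$, or $1\in\{a,b\}$, or $\{a,b\}=\{2,4\}$. Lemma \ref{lem:two} for $[0,a-1,b-1]$ shows that reducible pairs are allowed. For an allowed pair let $\tau(a,b)$ be the least $t\equiv a+b\pmod 2$ with $[t,a-1,b-1]\ne0$. Then $\tau(a,a)=\infty$, and for $a\neq b$ the lemma gives the following values.
\begin{center}\medskip
\begin{tabular}{c|c|c|c|c|c}
$\{a,b\}$&$\{1,2\},\{1,4\}$&$\{1,3\}$&$\{2,\text{odd}\ge3\}$&$\{2,4\},\{1,\text{odd}\ge5\}$&other\\\hline
$\tau(a,b)$&$5$&$4$&$3$&$2$&$1$
\end{tabular}\medskip
\end{center}

\begin{lemma}\label{lem:three}
If $(a,b)$ and $(b,c)$ are allowed and $(a,b,c)$ is reducible, then
\[a\le\tau(b,c)+1\qquad\text{and}\qquad c\le\tau(a,b)+1\,.\]
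\end{lemma}
\begin{proof}
Let $j\ge2$ and $j\equiv a+b+c\pmod2$. Apply $\partial_\psi$ to $(a,b,c)$ for all $\psi=\kappa_{r,s}$ of weight $a+b+c-j$. In \eqref{eq:der} only removed words with exactly two letters $1$ contribute, and each leaves $\zm(j)$. The word of $(a,b)$ contributes nothing, as this pair is allowed. We obtain
\begin{equation}\label{eq:Q}
[a-j,b-1,c-1]=[a-1,b-1,c-j]\,.
\end{equation}
Suppose that $j=\max\big(a-\tau(b,c),\,c-\tau(a,b)\big)$ is at least $2$. Then one side of \eqref{eq:Q} is non-zero, hence both are, and so
\[j=a-\tau(b,c)=c-\tau(a,b)\,,\qquad[\tau(b,c),b-1,c-1]=-[\tau(a,b),b-1,a-1]\ne0\,.\]
This excludes $a=c$. The conditions are symmetric in $a$ and $c$, so let $a<c$. Then $a\ge3$ and $\tau(a,b)>\tau(b,c)\ge1$, which forces $b\le2$. For $b=2$ the table gives $(a,c)=(3,4)$, but then $j=1$. For $b=1$ it leaves $(a,c)=(3,6),(4,7),(4,8)$, and $(a,a+1)$ with $a\ge5$ odd. In these cases \eqref{eq:Q} would give, respectively,
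\[\kappa(2,6)=\kappa(3,5),\quad\kappa(3,7)=\kappa(4,6),\quad\kappa(2,8)=\kappa(4,6),\quad\kappa(2,a+1)=\kappa(a,3).\]
Each of these contradicts \eqref{eq:pairs}.
\end{proof}

\begin{lemma}\label{lem:table}
\begin{enumerate}[i)]
\item In weight $8$ the form $2\kappa$ takes the following values. In particular, all these indices are irreducible.
\begin{center}\medskip\small\upshape
\begin{tabular}{r|l||r|l}
$2\kappa$&indices&$2\kappa$&indices\\\hline
$-54$&2132, 3212&$3$&521\\
$-36$&1223&$4$&215, 32111\\
$-27$&332, 1331, 21212&$10$&35, 512, 31112\\
$-25$&341&$18$&1322, 2213, 21131\\
$-22$&422, 22112&$21$&1421\\
$-18$&224, 2231, 11222, 31121&$22$&11321\\
$-17$&12131&$23$&12311\\
$-15$&143, 1412, 3113, 11411, 12113&$25$&134, 431, 11213\\
$-13$&233, 12122&$27$&1232, 2123, 2312, 3122\\
$-10$&314, 11312, 13121&$33$&2141\\
$-7$&125, 11123, 21113&$40$&242, 323, 12212, 21122\\
$-3$&1241&&
\end{tabular}\medskip
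\end{center}
\item Let $k_1+\dots+k_n=9$ and $k_n\ge3$. If $\kappa(k_1,\dots,k_{n-1},k_n-1)\ne0$, then $(1,k_1,\dots,k_n)$ and $(k_n,\dots,k_1,1)$ are irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
i) By (M1), the formulae \eqref{eq:phi} give $\varphi_3$ and $\varphi_5$ on all words. Each value is then a sum of at most ten terms from \eqref{eq:der}. For example,
\[\partial_3(125)=3\,(5)+2\,(14)\,,\qquad\partial_5(125)=\big(\tfrac{11}2+4+1\big)\zm(3)\,,\]
and so $\kappa(125)=7-\frac{21}2$. The values can also be compared with tables of multiple zeta values, since $\kappa/5$ is the coefficient of $\zm(3,5)$ modulo $\PP$.

ii) For both indices only one term of \eqref{eq:der} with $\varphi=\kappa_{3,5}$ survives. By (M1) it equals $-\kappa(k_1,\dots,k_{n-1},k_n-1)\,\zm(2)$.
\end{proof}

\begin{lemma}\label{lem:fam}
The following indices are irreducible.
\begin{enumerate}[i)]
\item $(1,k,1)$ for even $k\ge6$, and $(2,k,1)$, $(1,k,2)$, $(1,1,k,1)$ for odd $k\ge5$.
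\item $(2,k,2)$, $(2,k,4)$, $(4,k,2)$ for odd $k\ge7$.
\item $(2252)$, $(2254)$, $(4522)$, $(2432)$, $(2342)$, $(1444)$, $(4441)$, $(14141)$, $(1441)$.
\item $(3,\{2\}^{r-1},3)$, $(1,\{2\}^r,3)$, $(3,\{2\}^r,1)$, $(2,1,\{2\}^r,1)$, $(1,\{2\}^r,1,2)$ for $r\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) By \eqref{eq:der} we have
\[\varphi_s\partial_r\w{1^a0^b}=-\sum_{i+j=r}\varphi_r\w{1^i0^j}\,\varphi_s\w{1^{a-i}0^{b-j}}\,.\]
This is symmetric in $r$ and $s$, so $\kappa(1,\dots,1,k)=0$. For even $k$ the product $(1)*(1,k)$ now gives $\kappa(1,k,1)=-\kappa(2,k)\ne0$. For odd $k$ we find
\[\partial_3(2,k,1)=2\,(k-1,1)+(2,k-2)\,,\qquad\partial_k(2,k,1)=-2k\,\zm(3)\,,\]
and thus $\kappa(2,k,1)=-\frac14(k-2)(k-3)$. Applying $\kappa$ to $(1)*(k,2)-(2)*(k,1)$ and to $(1)*(1,1,k)-(1)*(2,k)$ gives
\begin{align*}
\kappa(1,k,2)&=\kappa(2,k,1)+\kappa(2,k+1)=-\tfrac14(k+2)(k-3)\,,\\
\kappa(1,1,k,1)&=\kappa(2,k,1)+\kappa(2,k+1)+\kappa(3,k)=\tfrac14(k-2)(k-3)\,.
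\end{align*}

ii) The images under $\partial_3$ are $2(k-1,2)-2(2,k-1)$, $2(k-1,4)$ and $-2(4,k-1)$. They are irreducible by Lemma \ref{lem:two}.

iii) We have
\begin{align*}
\partial_3(2254)&=2\,(244)\,,&\partial_3(2252)&=2\,(242)-2\,(224)\,,\\
\partial_3(4522)&=-2\,(442)\,,&\partial_3(2432)&=2\,(332)-2\,(242)\,,\\
\partial_3(1444)&=-(244)\,,&\partial_3(2342)&=2\,(242)-2\,(233)\,,\\
\partial_3(4441)&=(442)\,,&\partial_3(14141)&=(1241)-(2141)+(1412)-(1421)\,.
\end{align*}
The images on the left are irreducible by Lemma \ref{lem:three}. On those on the right, $\kappa$ takes the values $58,-67,53,-36$. Finally, $\partial_3(1441)=(142)-(241)$, which is congruent to $(61)-(52)$ modulo products, and $\partial_7(1441)=-54\,\zm(3)$. Hence $\kappa(1441)=-14+54\ne0$.

iv) Put $\sigma=2(-1)^r$ and $q=2r(1-4^{-r})$. By Zagier's formula \cite{Z}, in the motivic form \cite[Theorem 4.3]{Br1}, together with \cite[Lemma 3.8]{Br1} and duality, $\varphi_{2r+1}$ takes the values
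\begin{align*}
\alpha&=\sigma(1-q)&&\text{on }(\{2\}^{r-1},3)=(1,\{2\}^r)\,,\\
\gamma&=\sigma\big(\tbinom{2r}2-q\big)&&\text{on }(3,\{2\}^{r-1})=(\{2\}^{r-1},1,2)\,,\\
\sigma&&&\text{on }\w{0(10)^r}=(\{2\}^r,1)\,.
\end{align*}
Let $\delta$ be its value on $(2,1,\{2\}^{r-1})$. Then \eqref{eq:der} gives
\begin{center}\medskip
\begin{tabular}{c|c|c|c}
&$\varphi_{2r+1}\partial_3$&$\varphi_3\partial_{2r+1}$&$\kappa$\\\hline
$(3,\{2\}^{r-1},3)$&$3\gamma-2\alpha$&$\gamma$&$2(\gamma-\alpha)$\\
$(1,\{2\}^r,3)$&$6\alpha$&$2\alpha-2\sigma$&$2(2\alpha+\sigma)$\\
$(3,\{2\}^r,1)$&$-2\sigma-2\gamma$&$2\alpha-2\gamma-\sigma$&$-(2\alpha+\sigma)$\\
$(2,1,\{2\}^r,1)$&$-2\delta$&$2\gamma-2\alpha-2\delta$&$2(\alpha-\gamma)$
\end{tabular}\medskip
\end{center}
For $r\ge2$ neither $\gamma-\alpha$ nor $2\alpha+\sigma=\sigma(3-2q)$ vanishes. The fifth index is dual to the first.
\end{proof}

\begin{theorem}\label{thm:seq}
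A sequence is reducible if and only if it is a shift of one of the sequences \eqref{eq:list}.
\end{theorem}
\begin{proof}
Constant sequences are reducible by Lemma \ref{lem:sym} and $\w{1^n}=0$. The alternating sequence is reducible by Proposition \ref{prop:stairs} and Theorem \ref{thm:det}, with a stair for $R$. Up to duality, the non-constant factors of the other four sequences are $(\{2\}^i,3,\{2\}^j)$, $\w{0^j(10)^i}$ and $\w{0^j10^i}$. They are reducible by \cite[Corollary 3.6]{Br1} and Lemma \ref{lem:sym}.

Conversely, let $d$ be a non-constant reducible sequence. We say that an index \emph{occurs} if it is a factor of $d$. Indices from the table in Lemma \ref{lem:table} are excluded without further comment. The notation $(3151)\to(512)$ indicates a use of part ii) of that lemma.

\smallskip\emph{Step 1: no entry $k\ge5$ occurs.} For $x\ne k$ we have $\tau(x,k)\le3$, so Lemma \ref{lem:three} excludes $(x,k,k)$ and $(k,k,x)$. Hence $k$ lies in a factor $(x,k,y)$ with $x,y\ne k$. By the same lemma $x=y=1$ if $k$ is even, while $x,y\le2$ or $\{x,y\}=\{2,4\}$ if $k$ is odd. Lemma \ref{lem:fam} i), ii) leaves only $(1,k,1)$ with $k$ odd, and $(252)$, $(254)$, $(452)$.

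In the first case the preceding entry is not $1$, by Lemma \ref{lem:fam} i). By Lemma \ref{lem:three} it is then $2$ or $3$, and $k=5$. This gives $(215)$ or $(3151)\to(512)$. In the other cases the second neighbour of a $2$ next to the $5$ is at most $2$ by Lemma \ref{lem:three}, and it is not $1$ because of $(125)$ and $(521)$. So $(2252)$, $(2254)$ or $(4522)$ occurs, contrary to Lemma \ref{lem:fam} iii).

\smallskip\emph{Step 2: no entry $4$ occurs.} Lemmas \ref{lem:three} and \ref{lem:table} leave the following factors with middle entry $4$:
\[(141),\ (142),\ (241),\ (243),\ (342),\ (144),\ (441),\ (444)\,.\]
By the same lemmas, $(142)$ extends to $(1421)$ or $(1423)\to(422)$, and $(241)$ extends to $(1241)$ or $(3241)\to(422)$. The factors $(243)$ and $(342)$ extend to $(2432)$ and $(2342)$. Two adjacent entries $4$ lead to $(1441)$, $(1444)$ or $(4441)$. By Lemma \ref{lem:fam} iii), every $4$ therefore lies in $(141)$, and $(414)$ does not occur. Because of $(2141)$, $(314)$ and $(1412)$, the factor $(141)$ extends to $(11411)$ or $(11413)\to(1412)$, a contradiction.

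\smallskip\emph{Step 3: none of $(33)$, $(123)$, $(231)$, $(132)$, $(1122)$, $(321)$ occurs.} All entries are now at most $3$. We treat these indices in order, using the earlier ones.
\begin{itemize}
\item $(33)$ leads to $(233)$, $(332)$, $(1331)$, $(1333)\to(332)$ or $(3331)\to(332)$.
\item $(123)$ leads to $(1232)$, $(12311)$, $(2312)$ or $(12313)\to(2312)$.
\item $(231)$ leads to $(2231)$ or $(323)$.
\item $(132)$ leads to $(1322)$, $(323)$, $(11321)$, $(2132)$ or $(31321)\to(2312)$.
\item $(1122)$ leads to $(11222)$, $(1223)$, $(12212)$, $(2213)$ or $(112211)$. The last is irreducible since $[3,1,2]\ne0$.
\item $(321)$ leads to $(3212)$, $(32131)\to(3122)$, $(32111)$, $(21131)$ or $(321121)\to(21122)$.
\end{itemize}
In particular, every $3$ lies in $(131)$ or in $(232)$.

\smallskip\emph{Step 4: an entry $3$ occurs.} Suppose first that $(131)$ occurs. If it is followed by $2$, we get $(13121)$ or $(3122)$. If it is followed by $1$, we get $(3113)$, $(31121)$, $(31112)$, $(131113)\to(31112)$ or $(131111)$, and the last is irreducible since $[2,0,4]\ne0$. So it is followed by $3,1$. If it is preceded by $2$, we get $(12131)$ or $(2213)$. If it is preceded by $1$, we get $(21131)$, $(3113)$ or $(111313)\to(11312)$. So it is preceded by $1,3$. By induction $d$ is the alternating sequence.

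Otherwise every $3$ lies in $(232)$. By Step 3 and Lemma \ref{lem:fam} iv), both adjacent runs of $2$'s are infinite, and $d=\dots,2,2,3,2,2,\dots$.

\smallskip\emph{Step 5: all entries are $1$ or $2$.} If $(122)$ occurs, it extends to $(2122)$ by Step 3. Both runs of $2$'s next to this $1$ are infinite, by Lemma \ref{lem:fam} iv) and because of $(12122)$. So $d=\dots,2,2,1,2,2,\dots$.

Suppose that $(122)$ does not occur, but $(2,\{1\}^m,2)$ does for some $m\ge1$. If $m$ is even, then $[1,m+1,0]=0$ and so $m=2$. We get $(22112)$ or $(121121)$, and the latter is irreducible since $[2,3,1]\ne0$. If $m$ is odd and the preceding entry is $1$, then $[2,m+1,0]=0$ and so $m=1$. We get $(21212)$ or $(112121)$, and the latter is irreducible since $[3,2,1]\ne0$. This shows that a factor $(12)$ is followed by ones only. Hence $m$ is odd and $(2,\{1\}^m,2,1,1,1)$ occurs, which contradicts $[1,m+1,3]\ne0$.

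The $2$'s therefore form a single run. As $(122)$ does not occur, this run has length one or is infinite to the left. These are the last two sequences in \eqref{eq:list}.
\end{proof}

\section{Fillings of the plane}

A \emph{filling} is a family $K=(k_{i,j})_{i,j\in\Z}$ of positive integers. A \emph{tableau of $K$} is the restriction of $K$ to a translate of a skew diagram.

\begin{theorem}\label{thm:main}
For a filling $K$ the following are equivalent.
\begin{enumerate}[i)]
\item For every tableau $\kk$ of $K$, the value $\zm(\kk)$ is a polynomial with rational coefficients in $T$ and motivic Riemann zeta values.
\item We have $k_{i,j}=d_{i-j}$, where $d$ is a shift of one of the sequences \eqref{eq:list}.
\end{enumerate}
\end{theorem}
\begin{proof}
That ii) implies i) follows from Theorem \ref{thm:seq} and Theorem \ref{thm:det}, with a column for $R$.

Assume i), and consider a doubly infinite path in $\Z^2$ whose steps go down or left. Its finite pieces are ribbons. A step down imposes a condition $m<m'$ on the summation variables, and a step left imposes the negation of this condition. So the value of a ribbon with entries $k_1,\dots,k_n$ is $\pm\zm(k_1,\dots,k_n)$ plus a polynomial in the values of shorter factors. By induction on $n$, the entries along the path form a reducible sequence, which is in the list \eqref{eq:list} by Theorem \ref{thm:seq}. It remains to show that $K$ is constant along diagonals.

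Suppose that $K$ contains a square ${\footnotesize\ytableaushort{ab,ce}}$ with $a\ne e$. Take the two paths which come down the column of $b$, pass through $a$, respectively $e$, and continue down the column of $c$. They give two sequences of the list which differ in exactly one place. By inspection, all entries above $b$ equal $b$, and one of the following holds:
\[b=c=2\text{ and }a,e\le3\,,\qquad\text{or}\qquad b\le2,\ c=1\text{ and }\{a,e\}=\{1,2\}\,.\]

Let $Q(a,e)$ be the value of the square together with a column $\ttt=(b,\dots,b)$ on top of $b$. We symmetrize along the diagonal, as in \cite{NT}. Writing $\mathbf 1$ for an indicator function, the product
\[(\mathbf 1_{m_a\le m_b}-\mathbf 1_{m_e\le m_b})(\mathbf 1_{m_a<m_c}-\mathbf 1_{m_e<m_c})\]
equals $1$ if the square of summation variables is semi-standard, possibly after interchanging $m_a$ and $m_e$, and equals $0$ otherwise. Expanding it expresses $Q(a,e)+Q(e,a)$ by products of ribbons whose entries are factors of the two sequences. This sum is therefore reducible, and so both $Q(a,e)$ and $Q(e,a)$ are. We may thus choose the order of $a$ and $e$, as well as the length of $\ttt$.

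Ordering the summation variables shows that $Q(a,e)$ is the value of $\zm$ on
\begin{multline*}
(\ttt*(a,c),b,e)+(\ttt*(a),b+c,e)+(\ttt*(a),b,c,e)\\
+(\ttt*(a),b,c+e)+(\ttt,a+b,c,e)+(\ttt,a+b,c+e)\,.
\end{multline*}
There are five cases. A bar denotes the sum over all distinct orderings.

\smallskip\emph{Case $(a,b,c,e)=(1,2,2,3)$.} For empty $\ttt$ we get
\[Q=2\,(1223)+(143)+(125)+(323)+(35)\,,\qquad\kappa(Q)=-22\,.\]

\emph{Case $(1,2,1,2)$.} For $\ttt=(2)$ we get
\begin{multline*}
Q=(21122)+(12122)+(11222)+(3122)+(1322)+(2132)+(1232)+(332)\\
+(21212)+(12212)+(3212)+(2123)+(1223)+(323)+(2312)+(233)\,,
\end{multline*}
and Lemma \ref{lem:table} gives $\kappa(Q)=2$.

\smallskip\emph{Case $(1,1,1,2)$.} For $\ttt=(1,1,1)$ we get
\[Q=14\,(\{1\}^6,2)+4\,(\{1\}^5,3)+4\,(\overline{21111},2)+(\overline{2211},2)+(\overline{2111},3)\,.\]
We saw that $\kappa$ kills the first two terms. It kills the third since $[i,j,0]=-[j,i,0]$. By Lemma \ref{lem:table} the last two give $0$ and $-2$, so $\kappa(Q)=-2$.

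\smallskip
The remaining two cases have weight $11$, and we apply $\partial=\partial_{\kappa_{3,5}}$. For a word with $a_1a_2=10$ and $a_{10}=0$, formula \eqref{eq:der} reads
\begin{equation}\label{eq:eleven}
\begin{split}
\partial\w{a_1\cdots a_{11}}={}&\big(a_9\,\kappa\w{a_1\cdots a_8}-\kappa\w{a_2\cdots a_9}\big)\w{10a_{11}}\\
&+a_{11}\,\kappa\w{a_3\cdots a_{10}}\w{101}+(1-a_3)\,\kappa\w{a_4\cdots a_{11}}\,\zm(3)\,.
\end{split}
\end{equation}
For $(22223)$, $(2225)$ and $(\overline{422},3)$, all arguments of $\kappa$ which contribute are, up to reversal, sums as in Lemma \ref{lem:sym}. So $\partial$ kills these three elements.

\smallskip\emph{Case $(2,2,2,3)$.} For $\ttt=(2)$ we get
\[Q=5\,(22223)+2\,(2225)+2\,(\overline{422},3)+(443)+(425)+(245)\,.\]
By \eqref{eq:ihara} we have $\kappa\w{010^210^3}=-20$. The last three terms thus contribute $20$, $20$ and $-20$ times $\zm(3)$, and $\partial Q=20\,\zm(3)$.

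\smallskip\emph{Case $(2,2,2,1)$.} For $\ttt=(2,2)$ and $T=0$ we get
\[Q=9\,(222221)+3\,(\overline{4222},1)+(\overline{442},1)+3\,(22223)+(\overline{422},3)\,.\]
On the first three terms, Lemma \ref{lem:sym} leaves only the last summand of \eqref{eq:eleven}, which requires the first entry to be $4$. Reversing the words there, we find
\[\partial Q=-\kappa\big(3\,(2222)+(422)+(242)\big)\,\zm(3)=-9\,\zm(3)\,.\]

In every case $Q$ is irreducible, which is the desired contradiction.
\end{proof}

\begin{remark}
Taking periods shows unconditionally that all regularized Schur multiple zeta values of the fillings in ii) lie in $\Q[\pi^2,\zeta(3),\zeta(5),\dots][T]$. Theorem \ref{thm:main} concerns all tableaux of a filling at once. It does not classify individual reducible tableaux with arbitrary entries.
\end{remark}

\section{Checkerboard style Schur multiple zeta values}

Let $\kk$ be a connected checkerboard tableau with entries $1$ and $b\in\{2,3\}$. Joining each $1$ to its right neighbour and each $b$ to its upper neighbour cuts $\kk$ into stairs. For $F\in\{A,B,S,S^\star\}$ we say that $\kk$ is \emph{tessellated by $F$-stairs} if all these pieces have type $F$. Any tiling of $\kk$ by stairs refines this one, so the notion agrees with that of \cite{BC}.

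Let $U$ and $V$ be the sets of the numbers $u_i$ and $v_i$ of Theorem \ref{thm:det} for these pieces. We call their elements \emph{starts} and \emph{ends}. The \emph{colour} of a start $u$ is the entry on the diagonal $u$, and that of an end $v$ is the entry on the diagonal $v-1$. An \emph{edge} is a pair $(u,v)\in U\times V$ with $u\le v$, and its length is $v-u$. It is \emph{pure} if $u$ and $v$ have the same colour, and \emph{mixed} otherwise. The matrix entry of a pure edge is some $A(n)$ or $B(n)$, and that of a mixed edge is some $S(n)$ or $S^\star(n)$. The number of boxes of content $c$ is
\[h(c)=\#\{u\in U\mid u\le c\}-\#\{v\in V\mid v\le c\}\,.\]

More generally, a \emph{system} is a pair $(U,V)$ of finite sets of integers of equal size with $h\ge0$, coloured in the same way. We write $\Delta(U,V)$ for its determinant, so that $\zm(\kk)=\pm\Delta(U,V)$ above. Cutting between $c$ and $c+1$ whenever $h(c)=0$ splits a system into \emph{components}. The matrix is block triangular, so $\Delta$ is, up to sign, the product of their determinants. A component is either \emph{trivial}, meaning $U=V=\{u\}$, or \emph{connected}, meaning that $h>0$ on the non-empty interval $[\min U,\max V-1]$.

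\begin{lemma}\label{lem:sys}
\begin{enumerate}[i)]
\item The determinant of every system is non-zero.
\item If a connected system has a pure edge of a given colour, then it has a unique longest one, and removing its start and its end leaves a system. In particular, the cofactor of this edge is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
i) By \eqref{eq:nonzero} it suffices to realize each connected system by a tableau. Begin with one box of content $\min U$. If the diagonal $c-1$ has entry $1$, let the diagonal $c$ consist of the right neighbours of its boxes. Omit that of the lowest box if $c\in V$, and add the upper neighbour of the highest box if $c\in U$. If the entry is $b$, take the upper neighbours instead. Omit that of the highest box if $c\in V$, and add the right neighbour of the lowest box if $c\in U$. The diagonal $c$ then has $h(c)$ boxes, and we obtain a connected skew diagram with the given starts and ends.

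ii) The longest edge $(u,v)$ joins the first start of that colour to the last end of that colour. Removing it lowers $h$ by one on $[u,v-1]$, where $h$ is positive.
\end{proof}

\begin{theorem}\label{thm:12}
Let $\kk$ be a connected checkerboard tableau with entries $1$ and $2$. Then $\zm(\kk)$ is irreducible if and only if some row begins with a $2$ of content $c$ and some column begins with a $2$ of content at least $c+4$.
\end{theorem}
\begin{proof}
By duality $X_n=(\{3\}^n)$, $Z_n=\w{0(100)^n}$ and $Y_n=(\{3\}^n,2)$. By \eqref{eq:gen} and Lemma \ref{lem:sym}, all $A(n)$, $S(n)$ and $S^\star(n)$ are reducible. So are $B(0)$ and $B(1)$, since $Y_0$ and $Y_1$ are. The condition in the theorem says that some $B(n)$ with $n\ge2$ is an entry of the matrix. If it fails, $\zm(\kk)$ is therefore reducible.

For the converse, put $\psi_1=\varphi_5$ and $\psi_n=\psi_{n-1}\partial_3-\varphi_3\partial_{\psi_{n-1}}$. For $n\ge2$ this is a test form of weight $3n+2$. From \eqref{eq:der} we get
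\[\partial_3Y_n=-2Y_{n-1}\,,\qquad\partial_{\psi_{n-1}}Y_n=\psi_{n-1}(Y_{n-1})\,\zm(3)\,,\]
and hence $\psi_n(Y_n)=\frac92(-3)^{n-1}$. Modulo products $B(n)=\pm Y_n$, so $\psi_n(B(n))\ne0$. Now let $B(n)$, with $n\ge2$, be the longest entry of type $B$. The derivation $\partial_{\psi_n}$, extended by $T\mapsto0$, kills all other entries, since they are reducible or have smaller weight. So $\partial_{\psi_n}\zm(\kk)$ is a non-zero multiple of the cofactor of $B(n)$, which is non-zero by Lemma \ref{lem:sys}.
\end{proof}

\begin{theorem}\label{thm:13}
Let $\kk$ be a connected checkerboard tableau with entries $1$ and $3$.
\begin{enumerate}[i)]
\item We have $\zm(\kk)\in\Q[\zm(2)]$ if and only if $\kk$ is tessellated by $S$-stairs or by $S^\star$-stairs.
\item We have $\zm(\kk)\in\Q[T,\zm(3),\zm(5),\zm(7),\dots]$ if and only if $\kk$ is tessellated by $A$-stairs or by $B$-stairs.
\end{enumerate}
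\end{theorem}
\begin{proof}
As in \cite{BC}, the conditions are sufficient by Proposition \ref{prop:stairs}. By that proposition and (M1), we may treat $\zm(4)$ and all $A(n)$ and $B(n)$ as independent variables.

i) If there is a pure edge, then $\Delta$ involves some $A(n)$ or $B(n)$ by Lemma \ref{lem:sys} ii). If there is none, every end differs in colour from the first start, and every start differs in colour from the last end. So all pieces have type $S$, or all have type $S^\star$.

ii) We show by induction on $|U|$ that $\Delta$ involves $\zm(4)$ for every connected system in which both colours appear. The terms of $\Delta$ correspond to perfect matchings of $U$ with $V$ by edges. The coefficient of a term has the sign of the matching. Its monomial determines the lengths of the pure edges, hence the number of mixed edges, and it contains $\zm(4)^{\ell/2}$, where $\ell$ is the total length of the mixed edges.

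If there is no pure edge, the claim follows from Lemma \ref{lem:sys} i). If removing the longest pure edge of some colour leaves a connected component with both colours, then its cofactor involves $\zm(4)$ by induction, and so does $\Delta$. We assume that neither is the case.

\smallskip\emph{The structure of the system.} Let $u_0=\min U$ and $v_\infty=\max V$. We call the components left after removing these two points \emph{blocks}. If $u_0$ and $v_\infty$ have the same colour, then by assumption every block is monochrome or trivial.

Suppose that they have different colours $x$ and $y$. By symmetry we may assume that there is an end of colour $x$. Let $v$ be the last one and let $C$ be its block. After removing $u_0$ and $v$, the rest of $C$, the later blocks and $v_\infty$ form one connected component, which must have colour $y$. The earlier blocks remain components, so they are monochrome or trivial. In particular $C$ contains a start of colour $y$. The mirror image of this argument applies to the first start $u$ of colour $y$, whose block $C'$ is $C$ or an earlier one. If $C'\ne C$, it follows that every block is monochrome or trivial. If $C'=C$, then this block consists of $u$ and $v$ only, and all other blocks are monochrome.

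In all cases, each block is monochrome or a single mixed edge. We call blocks of the second kind \emph{hinges} and denote them by $(u_1,v_1),\dots,(u_n,v_n)$ from left to right. With $v_{n+1}=v_\infty$, we call the edges $(u_i,v_{i+1})$, $0\le i\le n$, \emph{links}. Each monochrome block lies under one link. We have shown that all hinges are trivial, except possibly when $n=1$ and both links are pure.

In any matching exactly one edge passes over each gap between blocks, because $h=1$ there. The edges which do not lie inside a block thus form a chain from $u_0$ to $v_\infty$, which \emph{visits} some of the blocks from left to right. A hinge which is not visited is itself an edge of the matching.

\smallskip\emph{First case: all links are pure.} In a monochrome system, replacing two crossing edges by two nested ones increases the sum of the squared lengths. This sum is therefore maximal only for the unique matching without crossings. Let $m_0$ consist of the links and of these matchings of the monochrome blocks.

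Among the matchings with exactly two mixed edges we maximize first $\ell$, and then the sum of the squared lengths of the pure edges. There are three kinds of such matchings.
\begin{itemize}
\item Two hinges are not visited. They are then trivial, and $\ell=0$.
\item Only the hinge $(u_i,v_i)$ is not visited. The second mixed edge lies in the chain between $u_{i-1}$ and $v_{i+1}$. For given $i$, the value of $\ell$ is largest exactly when this edge is $(u_{i-1},v_{i+1})$.
\item All hinges are visited. Both mixed edges lie under one link $(u_i,v_{i+1})$, and the first one ends in a block $C$ of the other colour. For given $C$, the value of $\ell$ is largest exactly when they are $(u_i,\max C)$ and $(\min C,v_{i+1})$.
\end{itemize}
Since both colours appear, the second or third kind exists, and the maximal $\ell$ is positive. In both kinds the two optimal mixed edges arise by exchanging the ends of two edges of $m_0$. The remaining edges are matchings of monochrome systems, on which $m_0$ has no crossings. So every maximizing matching differs from $m_0$ by one transposition. Their terms have the same sign and cannot cancel.

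\smallskip\emph{Second case: there are $\mu\ge1$ mixed links.} Let $L>0$ be their total length. All hinges are now trivial. If an edge $(u,v)$ of a matching passes over a hinge $(w,w)$, we can replace these two edges by $(u,w)$ and $(w,v)$. There are three possibilities.
\begin{itemize}
\item The edge $(u,v)$ is pure. The number of mixed edges stays the same and $\ell$ increases.
\item The edge $(u,v)$ is mixed and both new edges are pure. The number of mixed edges drops.
\item All three edges are mixed. Both the number of mixed edges and $\ell$ stay the same.
\end{itemize}
Repeating this, we reach a matching which visits all hinges, and it has a mixed edge under each mixed link. Hence every matching has at least $\mu$ mixed edges, and if it has exactly $\mu$, then $\ell\le L$. Equality in both requires that only the third possibility arises, and that the final mixed edges are the mixed links.

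Thus the matchings with $\mu$ mixed edges and $\ell=L$ are exactly those which match each of the following systems separately: the maximal runs of consecutive mixed links, each pure link together with the blocks of its colour under it, and each remaining monochrome block. Up to sign, the sum of their terms is the product of the determinants of these systems. It is non-zero by Lemma \ref{lem:sys} i), and it is divisible by $\zm(4)^{L/2}$. This completes the induction.
\end{proof}

\begin{thebibliography}{NPY}
\bibitem[BC]{BC} H.~Bachmann, S.~Charlton, \emph{Generalized Jacobi-Trudi determinants and evaluations of Schur multiple zeta values}, arXiv:1908.05061 (2019).
\bibitem[BY]{BY} H.~Bachmann, Y.~Yamasaki, \emph{Checkerboard style Schur multiple zeta values and odd single zeta values}, Math. Z. \textbf{290} (2018), 1173--1197.
\bibitem[Br1]{Br1} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.
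\bibitem[Br2]{Br2} F.~Brown, \emph{On the decomposition of motivic multiple zeta values}, arXiv:1102.1310 (2011).
\bibitem[FK]{FK} A.~M.~Foley, R.~C.~King, \emph{Determinantal and Pfaffian identities for ninth variation skew Schur functions and Q-functions}, arXiv:2002.11796 (2020).
\bibitem[Fu]{Fu} H.~Furusho, \emph{Double shuffle relation for associators}, Ann. of Math. \textbf{174} (2011), 341--360.
\bibitem[HG]{HG} A.~M.~Hamel, I.~P.~Goulden, \emph{Planar decompositions of tableaux and Schur function determinants}, European J. Combin. \textbf{16} (1995), 461--477.
\bibitem[H]{H} M.~E.~Hoffman, \emph{Multiple harmonic series}, Pacific J. Math. \textbf{152} (1992), 275--290.
\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko, D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem[KY]{KY} J.~S.~Kim, M.~Yoo, \emph{Generalized Schur function determinants using the Bazin identity}, arXiv:2012.08741 (2020).
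\bibitem[NPY]{NPY} M.~Nakasuji, O.~Phuksuwan, Y.~Yamasaki, \emph{On Schur multiple zeta functions: A combinatoric generalization of multiple zeta functions}, Adv. Math. \textbf{333} (2018), 570--619.
\bibitem[NT]{NT} M.~Nakasuji, W.~Takeda, \emph{The Pieri formulas for hook type Schur multiple zeta functions}, J. Combin. Theory Ser. A \textbf{191} (2022), arXiv:2105.12418.
\bibitem[R]{R} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES \textbf{95} (2002), 185--231.
\bibitem[TY]{TY} W.~Takeda, Y.~Yamasaki, \emph{Quadratic relations for ninth variations of Schur functions and application to Schur multiple zeta functions}, arXiv:2508.03150 (2025).
\bibitem[Z]{Z} D.~Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\dots,2,3,2,\dots,2)$}, Ann. of Math. \textbf{175} (2012), 977--1000.
\end{thebibliography}

\end{document}
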